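# The heat coefficients of stationary spacetimes: a formula to all orders and the absence of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strohmaier and Zelditch showed that the wave-trace coefficient $c_1$ of a spatially compact stationary spacetime vanishes, and they computed $c_2$. We prove a closed formula for every $c_k$, predicted by Fursaev, for an arbitrary real potential. We then determine the exact range of the whole sequence. In every dimension $n\ge3$, the only constraints are $c_0>0$ and $c_{2k+1}=0$. In even dimensions every such sequence already occurs for the wave operator without potential, on any Cauchy surface. We also show that exactly one Klein–Gordon operator has coefficients that detect rotation: the conformal wave operator in dimension four. Its spectrum determines the Einstein static universe up to a conformal factor.

## 1. Introduction

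### Setting

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n=d+1\ge3$, with a complete timelike Killing field $Z$ and a closed connected spacelike Cauchy surface $K$. Then $M=\mathbb R\times K$, $Z=\partial/\partial x^0$, and
$$g=u^2\big(-(dx^0+\gamma)^2+h\big),\qquad |\gamma|_h<1 .$$
Here $u>0$ is a function, $\gamma$ a one-form and $h$ a Riemannian metric on $K$. Conversely, every such triple defines a spacetime of this kind.

Put $F=d\gamma$ and $|F|^2=F_{ij}F^{ij}$. The objects $u,h,F$ live on the space of Killing orbits and do not depend on the Cauchy surface. We call $(M,g,Z)$ *rotating* if $F\not\equiv0$, and *static* if $\gamma=0$ for some Cauchy surface. Norms, integrals, $\nabla$, $\Delta=\operatorname{div}\operatorname{grad}$ and the curvatures $\mathrm{Rm},\mathrm{Ric},R$ refer to $h$.

Let $\Box_g=-\operatorname{tr}_g\nabla_g^2$, and let $W$ be a smooth real $Z$-invariant function. Let $\lambda_j$ be the eigenvalues of $iZ$ on $\ker(\Box_g+W)$, counted with algebraic multiplicity. Finitely many of them may be non-real. We study the coefficients $A_k$ in
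$$\sum_j e^{-t\lambda_j^2}\sim 2(4\pi t)^{-d/2}\sum_{k\ge0}A_kt^k,\qquad t\to0^+. \tag{1}$$
By the relation between heat and wave coefficients in [SZ2], expansion (1) says that the wave-trace coefficients at time zero are
$$c_{2k}=2^{1-2k}\pi^{-n/2}A_k,\qquad c_{2k+1}=0.$$

Set
$$f=\tfrac{n-2}{2}\log u,\qquad V=u^2W+\Delta f+|\nabla f|^2,\qquad L(\sigma)=-(\nabla+i\sigma\gamma)^2+V .$$
The magnetic Schrödinger operator $L(\sigma)$ on $K$ has the classical expansion
$$\operatorname{Tr}e^{-tL(\sigma)}\sim(4\pi t)^{-d/2}\sum_{l\ge0}a_l(\sigma)t^l,\qquad a_l(\sigma)=\sum_{0\le 2j\le l}a_{l,j}\,\sigma^{2j}.$$

### Previous results

Strohmaier and Zelditch proved the Weyl law and a trace formula in [SZ1]. The main theorem of [SZ2] states that $c_1=0$ and computes $c_2$.

In the physics literature, Fursaev [F1, F2] had earlier introduced the reduction to $L(\sigma)$, derived formula (2) below and worked out its first cases. He also treats bundles and boundaries. The derivation in [F2] assumes a real spectrum, $L(0)>0$, and a sign condition on the Klein–Gordon norm. It is formal at one step: an asymptotic series obtained for fixed $\sigma$ is evaluated with $\sigma^2$ equal to the large spectral parameter, without remainder estimates.

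In Riemannian geometry, Branson, Gilkey and Ørsted [BGØ] computed the quadratic part of every heat coefficient. Van den Berg, Gilkey and Kirsten [BGK] showed that heat coefficients can grow arbitrarily fast. Tanno [T] used heat coefficients to characterize round spheres of dimension at most six.

### New results

**Theorem 1 (all coefficients).** *For every $(M,g,Z,W)$ as above, expansion (1) holds, with*
$$A_k=\sum_{j=0}^k\Big(\frac d2-k\Big)\Big(\frac d2-k-1\Big)\cdots\Big(\frac d2-k-j+1\Big)\,a_{k+j,j}. \tag{2}$$
*The product is $1$ for $j=0$. In particular all odd wave-trace coefficients vanish, and each even one is the integral of a local invariant of $(h,F,V)$.*

The formula is Fursaev's. What is new is its proof, which needs no positivity and allows non-real eigenvalues and Jordan blocks.

Our main result says that Theorem 1 accounts for all universal relations among the coefficients. Write $\xi_n=\frac{n-2}{4(n-1)}$. We say that $(M,g,Z,W)$ *realizes* a sequence $b=(b_k)_{k\ge0}$ if $A_k=b_k$ for all $k$.

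**Theorem 2 (the exact range).** *Let $b$ be any real sequence with $b_0>0$, and fix $\xi\in\mathbb R$ and $m\ge0$.*

*(a) Let $n$ be even and $W=\xi\,\mathrm{scal}_g+m^2$ with $\xi\notin\{\frac16,\xi_n\}$, for example $W=0$. For every $K$, a smooth rotating metric $g$ on $\mathbb R\times K$ realizes $b$. Moreover, let $g_0$ be any stationary metric with $A_0=b_0$, and let $U\subset K$ be open and nonempty. Then $g$ can be taken arbitrarily $C^0$-close to $g_0$ and equal to $g_0$ outside $\mathbb R\times U$.*

*(b) Let $n$ be odd. Then a rotating spacetime with a suitable potential $W$ realizes $b$. If $n\equiv3 \pmod 4$, the manifold $K$ can be prescribed.*

*(c) Let $n=4$ and $W=\frac16\mathrm{scal}_g+m^2$. For every $K$, a rotating metric on $\mathbb R\times K$ realizes $b$ if and only if $b_1<0$.*

Rotation is essential: static spacetimes of dimension $3$ or $4$ satisfy $A_1^2\le2A_0A_2$ for every $W$. In (b), one cannot always take $W=0$ when $n=3$, and one cannot prescribe $K$ when $n=5$. These three facts are shown in Section 2.

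**Theorem 3 (when rotation can be heard).** *Fix $n\ge3$, $\xi\in\mathbb R$ and $m\ge0$, and let $W=\xi\,\mathrm{scal}_g+m^2$.*

*(a) If $(n,\xi,m)\neq(4,\frac16,0)$, there are a static spacetime and a rotating spacetime with the same $A_k$ for all $k$.*

*(b) If $(n,\xi,m)=(4,\frac16,0)$, a spacetime is rotating if and only if $A_1\ne0$. A spacetime with the same spectrum as $(\mathbb R\times S^3,\,-(dx^0)^2+g_{S^3},\,\partial_0)$ is isomorphic to it up to a $Z$-invariant conformal factor.*

The conformal factor in (b) is unavoidable, since it does not affect the spectrum. Theorems 2 and 3(a) concern the complete asymptotic expansion; they do not assert equality of spectra.

## 2. Preliminaries

Let $\hat g=u^{-2}g$. The Kaluza–Klein formula gives $\mathrm{scal}_{\hat g}=R+\frac14|F|^2$. The conformal transformation laws then give
$$u^{\frac{n+2}2}(\Box_g+W)u^{-\frac{n-2}2}=\partial_0^2-(\nabla-\gamma\partial_0)^2+V=L(iZ)-(iZ)^2, \tag{3}$$
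$$u^2\,\mathrm{scal}_g=R+\tfrac14|F|^2-\xi_n^{-1}(\Delta f+|\nabla f|^2). \tag{4}$$

We use three standard facts about the Laplace-type operator $L(\sigma)$.

**(H1)** [G] The coefficient $a_l(\sigma)$ is the integral of a universal polynomial of weight $2l$ in $\nabla^p\mathrm{Rm}$, $\nabla^pV$ and $i\sigma\nabla^pF$, each of weight $p+2$. It is even in $\sigma$, by complex conjugation.

**(H2)** [G, S] For integers $q>d/2$, uniformly for $\sigma$ in compact subsets of $\mathbb C$,
$$\operatorname{Tr}(L(\sigma)+z)^{-q}\sim(4\pi)^{-d/2}\sum_l a_l(\sigma)\frac{\Gamma(q+l-d/2)}{\Gamma(q)}z^{d/2-l-q},\qquad z\to+\infty .$$

**(H3)** [BGØ] Put $\theta_l=(-1)^l/\big(2^{l+1}\cdot1\cdot3\cdots(2l+1)\big)$. For $l\ge3$, modulo terms at least cubic in $\mathrm{Rm},V,F$ and their derivatives,
$$\begin{aligned}a_l(\sigma)=\theta_l\int\Big[&(l^2-l-1)|\nabla^{l-2}R|^2+2|\nabla^{l-2}\mathrm{Ric}|^2-4(2l+1)(l-1)\nabla^{l-2}R\cdot\nabla^{l-2}V\\&+4(4l^2-1)|\nabla^{l-2}V|^2-2(2l+1)\sigma^2|\nabla^{l-2}F|^2\Big].\end{aligned}$$

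With $E=R/6-V$, the first coefficients are $a_0=\operatorname{Vol}(K,h)$, $a_1=\int E$, and
$$a_2(\sigma)=\int\Big[\tfrac12E^2+\tfrac1{180}(|\mathrm{Rm}|^2-|\mathrm{Ric}|^2)-\tfrac{\sigma^2}{12}|F|^2\Big].$$
So (H3) also holds for $l=2$ after adding $\frac1{180}\int\mathcal G$, where $\mathcal G=|\mathrm{Rm}|^2-4|\mathrm{Ric}|^2+R^2$.

### The first cases of Theorem 1

Formula (2) gives $A_0=\operatorname{Vol}(K,h)$ and
$$A_1=\int\Big[E-\frac{d-2}{24}|F|^2\Big],\qquad A_2=a_{2,0}+\frac{d-4}2\,a_{3,1}+\frac{(d-4)(d-6)}4\,a_{4,2}. \tag{5}$$
The first of these expresses the coefficient of [SZ2] without reference to a Cauchy surface.

The second, which is $c_4$ up to a constant, is made explicit by the standard formulas for $a_3$ [G] and for a constant magnetic field (compare [F1]):
$$a_{3,1}=\int\Big[\frac{|\operatorname{div}F|^2}{60}-\frac{E|F|^2}{12}-\frac{R^{ij}F_{ik}F_j{}^k}{90}-\frac{R^{ijkl}F_{ij}F_{kl}}{180}\Big],\qquad a_{4,2}=\int\Big[\frac{|F|^4}{288}+\frac{\operatorname{tr}F^4}{360}\Big].$$
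Here $R_{1212}=1$ on the unit sphere. These two expressions are not used below.

The three facts stated after Theorem 2 follow from (5).

* If $F=0$ and $d\le3$, then $|\mathrm{Rm}|^2\ge|\mathrm{Ric}|^2$. Hence $A_2\ge\frac12\int E^2\ge A_1^2/(2A_0)$.
* If $d=2$ and $W=0$, then $A_1=\frac{2\pi}3\chi(K)-\int|\nabla f|^2\le\frac{4\pi}3$.
* If $d=4$, then $A_2=a_{2,0}$ and $|\mathrm{Rm}|^2-|\mathrm{Ric}|^2=\frac32|\mathrm{Weyl}|^2-\frac12\mathcal G$. Gauss–Bonnet gives $A_2\ge-\frac{4\pi^2}{45}\chi(K)$.

## 3. Proof of Theorem 1

We replace $\gamma$ by $\varepsilon\gamma$ and show that the coefficients are holomorphic in $\varepsilon$ on a disc containing $1$. We then compute their Taylor series at $\varepsilon=0$. This requires (H2) only for bounded $\sigma$, which avoids the formal step in [F2].

### Step 1. Linearization

Choose $\varepsilon_0>1$ with $\varepsilon_0\max|\gamma|<1$. For complex $|\varepsilon|\le\varepsilon_0$ put
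$$P_\varepsilon(\lambda)=L(\varepsilon\lambda)-\lambda^2=-\rho\lambda^2+Q_1\lambda+Q_0,$$
where
$$\rho=1-\varepsilon^2|\gamma|^2\ne0,\qquad Q_1=-i\varepsilon(2\gamma\cdot\nabla+\operatorname{div}\gamma),\qquad Q_0=-\Delta+V.$$
Consider the operator
$$H_\varepsilon=\begin{pmatrix}0&1\\ \rho^{-1}Q_0&\rho^{-1}Q_1\end{pmatrix}$$
on the Sobolev space $H^1(K)\oplus L^2(K)$, with domain $H^2(K)\oplus H^1(K)$. By (3), for $\varepsilon=1$ it represents $iZ$ on the Cauchy data $(\phi,iZ\phi)|_{x^0=0}$ of solutions.

Whenever $P=P_\varepsilon(\lambda)$ is invertible, direct calculation gives
$$(\lambda-H_\varepsilon)^{-1}=\begin{pmatrix}P^{-1}(Q_1-\rho\lambda)&-P^{-1}\rho\\ \lambda P^{-1}(Q_1-\rho\lambda)-1&-\lambda P^{-1}\rho\end{pmatrix}. \tag{6}$$
The sum of the two diagonal entries is $P^{-1}\partial_\lambda P$.

### Step 2. Existence of expansions

The principal symbol of $P_\varepsilon(\lambda)$, with $\lambda$ as a parameter of order one, is
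$$p=(\eta+\varepsilon\lambda\gamma)\cdot(\eta+\varepsilon\lambda\gamma)-\lambda^2,\qquad \eta\in T^*K.$$
It is nonzero for $(\eta,\lambda)\ne0$ in two regimes.

* **(I)** $\varepsilon=1$, and $\lambda$ lies in a closed cone meeting $\mathbb R$ only at $0$. Indeed, $p=-\rho\lambda^2+2\lambda\,\gamma\cdot\eta+|\eta|^2$ has only real roots, because $\rho>0$.
* **(II)** $|\varepsilon|\le\varepsilon_0$ and $\lambda=i\mu$ with $\mu$ real. Indeed,
$$\operatorname{Re}p=|\eta-\mu(\operatorname{Im}\varepsilon)\gamma|^2+\mu^2\big(1-(\operatorname{Re}\varepsilon)^2|\gamma|^2\big)>0.$$

We use two facts from the classical parameter-dependent pseudodifferential calculus [S, Le]. An elliptic element is invertible for large $|\lambda|$, and its inverse lies in the calculus. The trace of an element of order $-\nu<-d$ has an asymptotic expansion in functions of $\lambda$ homogeneous of degrees $d-\nu-r$, $r=0,1,\dots$. Both facts hold uniformly in compact families.

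In particular, the resolvent (6) exists for large $|\lambda|$ in both regimes. It gains one derivative, so it is compact and its generalized eigenvectors are smooth. For $\varepsilon=1$ the eigenvalues of $H_\varepsilon$ are therefore the $\lambda_j$, with the correct multiplicities.

The $(a,b)$ entry of (6) has order $-1+a-b$. Put $z=-\lambda^2$. The diagonal entries of
$$(H_\varepsilon^2+z)^{-N}=(H_\varepsilon-\lambda)^{-N}(H_\varepsilon+\lambda)^{-N}$$
then have order $-2N$. For $N>d/2$ this operator is trace class, and its trace $T_N(\varepsilon,z)$ is the trace of the sum of its diagonal entries. Regime (II) gives, as $z\to+\infty$ and uniformly in $\varepsilon$,
$$T_N(\varepsilon,z)\sim2(4\pi)^{-d/2}\sum_{r\ge0}\beta_r(\varepsilon)\frac{\Gamma(N+\frac{r-d}2)}{\Gamma(N)}z^{\frac{d-r}2-N}. \tag{7}$$
The $\beta_r$ are independent of $N$, because $T_N(\varepsilon,z)=N\int_z^\infty T_{N+1}(\varepsilon,z')\,dz'$. By induction on $r$, each $\beta_r$ is a uniform limit of holomorphic functions. So it is holomorphic for $|\varepsilon|<\varepsilon_0$.

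For $\varepsilon=1$, regime (I) extends (7) to $|\arg z|\le3\pi/4$. The homogeneous terms there are holomorphic in $z$ by the same argument, so they are the same multiples of powers of $z$.

Lidskii's theorem gives $T_N(1,z)=\sum_j(\lambda_j^2+z)^{-N}$, with absolute convergence. Let $C_t$ be the boundary of $\{|z|\ge1/t,\ |\arg z|\le3\pi/4\}$, oriented upward. For small $t$ all the points $-\lambda_j^2$ lie to its left, so
$$\sum_je^{-t\lambda_j^2}=\frac{(N-1)!\,t^{1-N}}{2\pi i}\int_{C_t}e^{tz}\,T_N(1,z)\,dz .$$
Insert (7), rescale $z$ by $t$, and use Hankel's formula $\frac1{2\pi i}\int_{C_t}e^{tz}z^{-s}dz=t^{s-1}/\Gamma(s)$. This gives
$$\sum_je^{-t\lambda_j^2}\sim2(4\pi t)^{-d/2}\sum_{r\ge0}\beta_r(1)\,t^{r/2}. \tag{8}$$

### Step 3. Taylor coefficients in $\varepsilon$

For large real $z$ and small $\sigma$ write
$$G(\sigma)=(L(\sigma)+z)^{-1}=\sum_p\sigma^pG_p,\qquad J(\sigma)=G(\sigma)L'(\sigma)=\sum_p\sigma^pJ_p .$$
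We have
$$(H_\varepsilon^2+z)^{-1}=-\frac1{2\lambda}\big[(\lambda-H_\varepsilon)^{-1}-(-\lambda-H_\varepsilon)^{-1}\big].$$
By Step 1, the sum of its diagonal entries is
$$G(\varepsilon\lambda)+G(-\varepsilon\lambda)-\frac{\varepsilon}{2\lambda}\big[J(\varepsilon\lambda)-J(-\varepsilon\lambda)\big].$$
This is even in $\varepsilon$. With $J_{-1}=0$, its $\varepsilon^{2j}$-coefficient is
$$(-1)^j\big(2z^jG_{2j}+z^{j-1}J_{2j-1}\big). \tag{9}$$

Fix $j$, and take $N>j+d/2$. For integers $q>d/2$ put $y_q(z)=\operatorname{Tr}\partial_z^{q-1}G_{2j}$. Cyclicity of the trace gives
$$\partial_\sigma\operatorname{Tr}\partial_z^{q-1}G=(-1)^qq!\operatorname{Tr}(G^{q+1}L')=\operatorname{Tr}\partial_z^qJ .$$
Hence $\operatorname{Tr}\partial_z^qJ_{2j-1}=2j\,y_q$.

Now apply $\frac{(-1)^{N-1}}{(N-1)!}\partial_z^{N-1}$ to (9). Every term of the Leibniz expansion is trace class, because $N-j>d/2$. Also, $(H_\varepsilon^2+z)^{-N}$ is holomorphic in $\varepsilon$ in trace norm. Taking traces and using Pascal's rule, we obtain
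$$[\varepsilon^{2j}]\,T_N=\frac{2(-1)^{j+N-1}}{(N-1)!}\sum_{p=0}^j\binom Np(\partial_z^pz^j)\,y_{N-p}(z). \tag{10}$$

By (H2) and Cauchy's formula in $\sigma$,
$$y_q\sim(4\pi)^{-d/2}\sum_{l\ge 2j}a_{l,j}\,(-1)^{q-1}\Gamma(q+s)\,z^{-q-s},\qquad s=l-\tfrac d2 .$$
For $s>0$ we have $(-1)^{q-1}\Gamma(q+s)z^{-q-s}=\partial_z^q\big(-\Gamma(s)z^{-s}\big)$. Such a term therefore contributes to the sum in (10) the amount
$$\partial_z^N\big(-\Gamma(s)z^{j-s}\big)=(-1)^{N-1}(s-1)\cdots(s-j)\,\Gamma(N+s-j)\,z^{j-s-N}.$$
By analytic continuation in $s$, the right side equals the contribution for all $s>j-N$. This range covers every $l$.

Put $l=k+j$. Then
$$(-1)^j(s-1)\cdots(s-j)=\Big(\frac d2-k\Big)\cdots\Big(\frac d2-k-j+1\Big).$$
Since (7) is uniform in $\varepsilon$, we may take its Taylor coefficients term by term and compare them with (10). For odd $r$, all Taylor coefficients of $\beta_r$ vanish. For $r=2k$ we get
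$$\beta_{2k}(\varepsilon)=\sum_{j=0}^k\Big(\frac d2-k\Big)\cdots\Big(\frac d2-k-j+1\Big)a_{k+j,j}\,\varepsilon^{2j}.$$
By holomorphy these identities hold at $\varepsilon=1$. Together with (8), this proves Theorem 1. ∎

## 4. Oscillating perturbations

Fix $\xi$, $m$ and a function $V_0\in C^\infty(K,\mathbb R)$, and take $W=\xi\,\mathrm{scal}_g+m^2+u^{-2}V_0$. We will have $V_0=0$ except in the proof of Theorem 2(b). Put $\tau=1-\xi/\xi_n$. By (4) and (5),
$$V=\xi\big(R+\tfrac14|F|^2\big)+\tau\big(\Delta f+|\nabla f|^2\big)+m^2u^2+V_0, \tag{11}$$
$$A_1=\int\Big[\big(\tfrac16-\xi\big)R-\big(\tfrac\xi4+\tfrac{d-2}{24}\big)|F|^2-\tau|\nabla f|^2-m^2u^2-V_0\Big]. \tag{12}$$

Let $\mathcal X$ be the set of smooth triples $X=(h,\gamma,f)$ with $h>0$ and $|\gamma|_h<1$, with the $C^\infty$ topology. Both defining conditions are $C^0$-open. By Theorem 1, each $A_k$ is continuous on $\mathcal X$.

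A *polarization* is a triple $Y=(S,v,w)$, where $S=(S_{ij})_{2\le i,j\le d}$ is a real symmetric matrix, $v=(v_i)_{2\le i\le d}$ is a real vector, and $w\in\mathbb R$. Write $r=\operatorname{tr}S$, and let $S^\circ$ be the trace-free part of $S$.

On the torus $(\mathbb R/2\pi\mathbb Z)^d$, with $m=0$ and $V_0=0$, consider the family
$$\big(h_{\rm flat},0,0\big)+s\cos x^1\,\big(S_{ij}dx^idx^j,\ v_idx^i,\ w\big).$$
Let $q_k(Y)$ be the coefficient of $s^2$ in $(2\pi)^{-d}A_k$ along this family.

**Lemma 4.** *We have*
$$2q_1=\tfrac14\big(\tfrac16-\xi\big)\Big(\tfrac{d-2}{d-1}r^2-|S^\circ|^2\Big)-\big(\tfrac\xi2+\tfrac{d-2}{12}\big)|v|^2-\tau w^2 .$$
*For $k\ge2$, with $\kappa_k=\frac{k-1}{2(2k-1)}$,*
$$\frac{2q_k}{\theta_k}=\frac{|S^\circ|^2}2+4(4k^2-1)\big((\xi-\kappa_k)r-\tau w\big)^2+(2k-d)\Big(\frac{r^2}{2(d-1)(2k-1)}-|v|^2\Big).$$

*Proof.* The tori $x^1=\text{const}$ have second fundamental form $\mathrm{II}=-\frac s2S\sin x^1+O(s^2)$. Also $R=-2\partial_1\operatorname{tr}\mathrm{II}-(\operatorname{tr}\mathrm{II})^2-|\mathrm{II}|^2$. Integration by parts gives $\int R=\int\big((\operatorname{tr}\mathrm{II})^2-|\mathrm{II}|^2\big)$. The formula for $q_1$ now follows from (12) and $|S|^2=|S^\circ|^2+r^2/(d-1)$.

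Let $k\ge2$. To first order in $s$, the only curvature components up to symmetry are $R_{1i1j}=\frac s2S_{ij}\cos x^1$. To leading order, therefore,
$$R=sr\cos x^1,\qquad V=s(\xi r-\tau w)\cos x^1,\qquad |F|^2=2s^2|v|^2\sin^2x^1,$$
$$|\mathrm{Ric}|^2=\tfrac{s^2}4(|S|^2+r^2)\cos^2x^1,\qquad |\mathrm{Rm}|^2=s^2|S|^2\cos^2x^1 .$$
Thus $\mathcal G$ and all cubic terms are $O(s^3)$.

Only $j=0$ and $j=1$ contribute in (2). Since $-2(2k+3)\theta_{k+1}=\theta_k$, fact (H3) shows that the $j=1$ term is
$$\theta_k\Big(\frac d2-k\Big)\int|\nabla^{k-1}F|^2+O(s^3).$$
Writing $\nu=\xi r-\tau w$, we obtain
$$\frac{2q_k}{\theta_k}=(k^2-k-1)r^2+\frac{|S|^2+r^2}2-4(2k+1)(k-1)r\nu+4(4k^2-1)\nu^2+(d-2k)|v|^2 .$$
After completing the square in $\nu$, the remaining coefficient of $r^2$ is
$$\frac d{2(d-1)}-\frac k{2k-1}=\frac{2k-d}{2(d-1)(2k-1)}.\qquad ∎$$

The terms $r^2$ and $|v|^2$ in the last bracket of Lemma 4 have opposite signs. This is how rotation removes the inequalities of the static case.

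Call an index $k\ge1$ *free* if $q_k$ takes both signs. By Lemma 4, $k$ is free in each of the following cases.

* **(F1)** $k=1$, $d\ge3$ and $\xi\ne\frac16$. Take $v=w=0$, with $S$ either trace-free or a multiple of the identity.
* **(F2)** $k\ge2$, $2k\ne d$ and $\tau\ne0$. Take $S^\circ=0$, and choose $w$ so that the square vanishes.
* **(F3)** $k\ge2$ and $2k>d$. Compare $(S,0,0)$ with $(0,v,0)$.

Fix a coordinate ball $B\subset K$ and a cutoff $0\le\zeta\in C_c^\infty(B)$ with $\zeta\not\equiv0$. For $X\in\mathcal X$, let $e^1,\dots,e^d$ be the $h$-orthonormal coframe obtained from $dx^1,\dots,dx^d$ by Gram–Schmidt. Given $k\ge1$ and a polarization $Y$, put
$$Y_\omega(X)=\omega^{-k}\zeta\cos(\omega x^1)\,\big(S_{ij}e^ie^j,\ v_ie^i,\ w\big),\qquad I_k(X)=\int\zeta^2|dx^1|_h^{2k}>0 .$$
Both depend continuously on $X$.

**Lemma 5.** *As $\omega\to\infty$, uniformly for $s\in[0,1]$ and for $X$ in a compact subset of $\mathcal X$, we have $Y_\omega(X)\to0$ in $C^{k-1}$ and*
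$$A_j\big(X+sY_\omega(X)\big)\longrightarrow\begin{cases}A_j(X),&j<k,\\ A_k(X)+s^2q_k(Y)I_k(X),&j=k.\end{cases}$$

*Proof.* For $\omega\ge1$,
$$|\partial^\alpha Y_\omega|\le C_\alpha\omega^{|\alpha|-k},\qquad|\partial^\alpha(X+sY_\omega)|\le C_\alpha\omega^{|\alpha|}. \tag{13}$$
This proves the first claim and shows that $X+sY_\omega\in\mathcal X$ for large $\omega$.

The term $a_{j+p,p}$ of $A_j$ has weight $2j+2p$ and contains $2p$ factors of the form $\nabla^aF$. Each such factor contains one derivative fewer than its weight. By (H1) and (11), the density of $A_j$ in $B$ is therefore a finite sum of monomials
$$c(x,X)\,\partial^{\alpha_1}X\cdots\partial^{\alpha_\ell}X,\qquad|\alpha_i|\ge1,\quad\sum_i|\alpha_i|\le2j,$$
with $c$ smooth. The monomials with exactly $2j$ derivatives do not involve $m$ or $V_0$, and their coefficients depend only on $h$.

Apply Taylor's formula in $s$, for $j\le k$.

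* The linear term is $O(\omega^{-k})$, after all derivatives are integrated off $Y_\omega$.
* By (13), the quadratic term is $O(\omega^{2j-2k})$.
* By (13), the third-order remainder is $O(\omega^{2j-3k})$, which tends to zero.

This settles the case $j<k$.

For $j=k$, the only quadratic terms that survive are those in which all $2k$ derivatives fall on the two factors $\cos(\omega x^1)$. By the Riemann–Lebesgue lemma, the resulting trigonometric products may be replaced by their means. The limiting integrand at $x$ is thus the mean quadratic term for a plane wave with $h(x)$, $\zeta(x)$ and $e^i(x)$ frozen. A linear change of coordinates makes the $e^i(x)$ the standard coframe and the frequency $|dx^1|_h$. The integrand is then $\zeta^2|dx^1|_h^{2k}\,q_k(Y)\,d\mathrm{vol}_h$. ∎

## 5. Prescribing infinitely many coefficients

Adjusting $A_k$ by Lemma 5 slightly disturbs the earlier coefficients. To obtain exact equalities we work with families.

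Fix a target sequence $b$. A *$k$-cube* is a continuous map $\Psi:[0,1]^{k+1}\to\mathcal X$, in variables $(s_0,\dots,s_k)$, with the following property. For each $j\le k$, the function $A_j\circ\Psi-b_j$ is strictly positive on one of the faces $s_j=0$, $s_j=1$, and strictly negative on the other.

By the Poincaré–Miranda theorem [K], $k+1$ continuous functions on a cube with these sign conditions have a common zero. So every $k$-cube contains a point with $A_j=b_j$ for all $j\le k$. The sign conditions persist under small uniform changes of the functions $A_j\circ\Psi$.

If $\operatorname{Vol}(K,h)=b_0$, then for every small $\delta>0$ the map
$$\Psi(s_0)=\big((1+\delta(2s_0-1)\zeta)h,\ \gamma,\ f\big) \tag{14}$$
is a $0$-cube.

**Lemma 6.** *Let $k\ge1$, let $\Psi$ be a $(k-1)$-cube, and let $\delta>0$. Assume one of the following:*

*(i) some polarization $Y$ satisfies $q_k(Y)\,(b_k-A_k\circ\Psi)>0$ on the whole cube;*

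*(ii) $k$ is free.*

*Then there is a $k$-cube $\Psi'$ such that every difference $\Psi'(s,s_k)-\Psi(s)$ is supported in $B$ and has $C^{k-1}$-norm less than $\delta$. In case (i), if $Y$ has $v=0$, then $\gamma$ is unchanged.*

*Proof.* (i) Scale $Y$ so that $|q_k(Y)|\min I_k\circ\Psi>\max|b_k-A_k\circ\Psi|$. Put
$$\Psi'(s,s_k)=\Psi(s)+s_kY_\omega(\Psi(s)).$$
For large $\omega$, Lemma 5 preserves the sign conditions for $j<k$. It also shows that $A_k-b_k$ has opposite signs on the faces $s_k=0$ and $s_k=1$.

(ii) Choose $Y^-$ with $q_k(Y^-)<0$, scaled by a large factor, and replace $\Psi(s)$ by $\Psi(s)+Y^-_\omega(\Psi(s))$. By Lemma 5, for large $\omega$ this is still a $(k-1)$-cube, and $A_k<b_k$ on all of it. Now apply (i) with a polarization satisfying $q_k>0$. ∎

Fix a second ball $B'$, disjoint from $B$. Call a cube *rotating* if all its members have the same $\gamma$ on $B'$, and $d\gamma\not\equiv0$ there. Lemma 6 preserves this property.

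**Proposition 7.** *Let $\Psi_\ell$ be a rotating $\ell$-cube, and suppose that every $k>\ell$ is free. Then some rotating $X\in\mathcal X$ realizes $b$. It can be taken arbitrarily $C^0$-close to the image of $\Psi_\ell$, and equal outside $B$ to a member of that image.*

*Proof.* Choose $\delta$ so small that every smooth triple within $C^0$-distance $\delta$ of the image of $\Psi_\ell$ lies in $\mathcal X$. Lemma 6 gives $k$-cubes $\Psi_k$ for all $k>\ell$, with
$$\|\Psi_k(s,s_k)-\Psi_{k-1}(s)\|_{C^{k-1}}<2^{-k}\delta .$$
Choose $X_k$ in the image of $\Psi_k$ with $A_j(X_k)=b_j$ for all $j\le k$.

For $k\ge p\ge\ell$, the triple $X_k$ lies within $C^p$-distance $\delta$ of the compact image of $\Psi_p$. So $(X_k)$ is bounded in every $C^p$. By Arzelà–Ascoli, a subsequence converges in $C^\infty$ to some $X\in\mathcal X$. Continuity gives $A_j(X)=b_j$ for every $j$. The remaining claims hold because all changes were supported in $B$ and had total $C^0$-size at most $\delta$. ∎

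## 6. Proof of Theorem 2

**(a)** A metric $g_0$ with $A_0=b_0$ exists on every $K$: take $\gamma=0$ and scale $h$. Given such a $g_0$, take $B,B'\subset U$. After an arbitrarily small change of $\gamma$ supported in $B'$, we have $d\gamma\not\equiv0$ on $B'$. Then (14) is a rotating $0$-cube.

Here $d$ is odd, $d\ge3$, $\xi\ne\frac16$ and $\tau\ne0$. By (F1) and (F2), every $k\ge1$ is free. Proposition 7 gives the result.

**(c)** Here $\tau=0$, and (12) reads
$$A_1=-\int\big(\tfrac1{12}|F|^2+m^2u^2\big). \tag{15}$$
So $b_1<0$ is necessary.

Conversely, let $b_1<0$. Take a rotating $0$-cube with $\gamma$ small in $C^1$ and $u$ a small constant, so that $A_1>b_1$ on it. Since $q_1(0,v,0)<0$ for $v\neq0$, Lemma 6(i) gives a rotating $1$-cube. Every $k\ge2$ is free by (F3), so Proposition 7 applies.

**(b)** Write $d=2\ell$ and take $\xi=m=0$, so that $\tau=1$. By (F1) and (F2), every $k\ge1$ other than $\ell$ is free. For the index $\ell$, Lemma 4 shows that $q_\ell(0,0,1)$ has sign $(-1)^\ell$. It remains to move $A_\ell$ in the opposite direction, and for this we use its scale invariance.

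A *plug* is a compact connected Riemannian $d$-manifold with a smooth potential, such that a neighbourhood of its boundary is isometric to a neighbourhood of the boundary of the Euclidean unit ball, and the potential vanishes there. We set $\gamma=0$ and $f=0$ on it. Let $p_j$ be the integral of the density of $A_j$ over the plug, minus the same integral over the unit ball.

*Claim: there are plugs with $(-1)^\ell p_\ell$ arbitrarily negative. For odd $\ell$ they can be taken to be balls.*

For odd $\ell$, take the Euclidean ball with potential $-C\psi$, where $\psi\ge0$ is a nonzero bump function. Then $p_\ell$ is a polynomial in $C$ with leading term $C^\ell\int\psi^\ell/\ell!$. It tends to $+\infty$ with $C$.

For even $\ell$, consider $-\Delta-(d-1)^2/4$ on hyperbolic $d$-space. Its heat kernel on the diagonal is a positive constant times [C]
$$\int_0^\infty e^{-ty^2}\,y\tanh(\pi y)\prod_{j=0}^{\ell-2}\Big(y^2+\big(j+\tfrac12\big)^2\Big)\,dy .$$
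Replacing $\tanh(\pi y)$ by $1$ produces only negative powers of $t$. The difference converges to a negative number as $t\to0$. Hence the density of $A_\ell$ is a negative constant $-c$.

A closed hyperbolic $d$-manifold exists [B]. Its fundamental group is residually finite, so it has finite covers of arbitrarily large degree. Give each cover the potential $-(d-1)^2/4$, remove a ball of a fixed small radius, and attach a fixed collar that turns it into a plug. Then $p_\ell=-c\operatorname{Vol}+O(1)\to-\infty$. This proves the claim.

Now start with $V_0=0$ and a rotating $0$-cube whose members are Euclidean, with $\gamma=0$ and $f=0$, on a third ball $B''$ disjoint from $B$ and $B'$. Lemma 6(ii) extends it to a rotating $(\ell-1)$-cube $\Psi$. Choose a plug such that
$$(-1)^\ell\big(b_\ell-A_\ell\circ\Psi-p_\ell\big)>0\quad\text{on the whole cube.}$$

Replace a Euclidean ball of radius $\delta$ in $B''$ by this plug, with its metric multiplied by $\delta^2$. Let $V_0$ be $\delta^{-2}$ times its potential. By (H1), this adds $\delta^{d-2j}p_j$ to $A_j$ for every member of the cube.

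For small $\delta$ the new family is therefore still a rotating $(\ell-1)$-cube. It satisfies hypothesis (i) of Lemma 6 with $k=\ell$ and $Y=(0,0,1)$. We obtain a rotating $\ell$-cube, and Proposition 7 finishes the proof. If $n\equiv3\pmod4$, then $\ell$ is odd and the manifold $K$ has not changed. ∎

## 7. Proof of Theorem 3

**(a)** First let $(n,\xi,m)=(3,\frac18,0)$. A flat static torus has $A_k=0$ for all $k\ge1$, and we take its coefficients as the target $b$. On $K=S^2$, formula (12) reads
$$A_1=\frac\pi3-\frac1{32}\int|F|^2 .$$
A rotating $0$-cube with $\gamma$ small in $C^1$ has $A_1>0=b_1$. Since $q_1(0,v,0)<0$ for $v\ne0$, Lemma 6(i) gives a rotating $1$-cube. Now (F3) and Proposition 7 give a rotating spacetime realizing $b$.

In all other cases, fix any $K$ and put $\ell=\lfloor d/2\rfloor$. Start from the $0$-cube (14) with $\gamma=0$. We extend it to an $\ell$-cube with $\gamma=0$, choosing $b_1,\dots,b_\ell$ as we go.

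At step $k$ it suffices to find a polarization with $v=0$ and $q_k\ne0$. Indeed, Lemma 6(i) then applies if $b_k$ has the sign of $q_k$ and is large in modulus. Lemma 4 provides the following polarizations.

* If $2\le k\le\ell$, then $d\ge4$. Take $(S,0,0)$ with $S\neq0$ trace-free.
* If $k=1$ and $\tau\ne0$, take $(0,0,1)$.
* If $k=1$, $\tau=0$ and $d\ge4$, then $\xi=\xi_n\neq\frac16$. Take $(S,0,0)$ with $S\neq0$ trace-free.

There remains the case $k=1$, $\tau=0$, $d\le3$. Here $m>0$, since the two massless cases have been treated or excluded. Choose $b_1<\min A_1\circ\Psi$ and put
$$\Psi'(s_0,s_1)=\Psi(s_0)+(0,0,Cs_1).$$
This leaves $A_0$ unchanged. By (12), $A_1\to-\infty$ on the face $s_1=1$ as $C\to\infty$. So $\Psi'$ is a $1$-cube for large $C$.

The $\ell$-cube just constructed contains a static $X_*$ with $A_j(X_*)=b_j$ for $j\le\ell$. Define $b_j=A_j(X_*)$ for $j>\ell$. Add to every member of the cube the same small non-closed one-form supported in $B'$. The result is a rotating $\ell$-cube. Every $k>\ell$ is free by (F3), so Proposition 7 gives a rotating spacetime with the same coefficients as $X_*$.

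**(b)** The first statement is (15) with $m=0$.

The Einstein static universe has eigenvalues $\pm j$ with multiplicity $j^2$, for $j\ge1$. Its coefficients are $A_0=2\pi^2$ and $A_1=A_2=0$. Suppose $(M,g,Z)$ has this spectrum. Then $F=0$ by (15), and $V=R/6$ by (11). In dimension three $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2-R^2$, so (5) gives
$$0=A_2=\frac1{60}\int\Big|\mathrm{Ric}-\frac R3h\Big|^2 .$$
Hence $h$ has constant sectional curvature $\kappa$, and $V=\kappa$.

We show that $\kappa>0$. For real $\mu$, the operator
$$L(i\mu)+\mu^2=-(\nabla-\mu\gamma)^2+\kappa+\mu^2$$
is a real scalar elliptic operator. By the Krein–Rutman theorem it has a real simple principal eigenvalue $\Lambda(\mu)$ with a positive eigenfunction $\phi$. This eigenvalue is continuous in $\mu$, and $\Lambda(0)=\kappa$. Integration by parts gives
$$\Lambda(\mu)\int\phi^2=\int\Big[|\nabla\phi|^2+\big(\kappa+\mu^2(1-|\gamma|^2)\big)\phi^2\Big],$$
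so $\Lambda(\mu)\to\infty$ as $\mu\to\infty$. If $\kappa\le0$, then $\Lambda(\mu)=0$ for some $\mu\ge0$. By (3), $i\mu$ would then be an eigenvalue of $iZ$. This is impossible, since all eigenvalues are real and nonzero.

So $K$ is a spherical space form, and the closed form $\gamma$ is exact. A change of Cauchy surface makes $\gamma=0$. The smallest positive eigenvalue is then $\sqrt\kappa$, so $\kappa=1$. Finally, $\operatorname{Vol}(K,h)=2\pi^2$ forces $K=S^3$. Therefore $g=u^2\big(-(dx^0)^2+g_{S^3}\big)$ and $Z=\partial_0$. ∎
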